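\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\cc{{\mathfrak c}}
\def\pol{{\textup{pol}}}
\def\cone{{\textup{cone}}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\let\epsilon=\varepsilon
\let\phi=\varphi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[An asymptotically sharp bound for unimodular covers]
{An asymptotically sharp bound for unimodular covers of multiples of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $cP$ is a union of unimodular simplices for every lattice $d$-polytope $P$ and every integer $c\ge d+O(\log^6d)$. The same bound holds for unimodular covers of rational cones. The best previous bound was $2d$, and no bound below $d-1$ is possible.
\end{abstract}

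\maketitle

\section{Statement of results}

A \emph{lattice polytope} is the convex hull of finitely many points of $\ZZ^d$. A lattice $d$-simplex is \emph{unimodular} if its edges at one vertex form a lattice basis, and a cone is \emph{unimodular} if it is generated by a lattice basis.

Following Bruns and Gubeladze \cite{BG}, let $\cc_d^\pol$ be the least natural number such that $cP$ is a union of unimodular simplices for all lattice $d$-polytopes $P$ and all integers $c\ge\cc_d^\pol$. For a pointed rational $d$-cone $C$, let $\Delta_C$ be the convex hull of $0$ and the primitive generators of the extreme rays. Then $\cc_d^\cone$ is the least natural number $c$ such that every such $C$ is a union of unimodular cones with generators in $c\Delta_C$. One has
\begin{equation}\label{lower}
d-1\le\cc_d^\cone\le\cc_d^\pol
\end{equation}
by \cite[Remark 1.4(f), Proposition 3.1]{BG}. Equality holds for $d=2$, and for $d=3$ by results of Seb\H o \cite{S} and of Kantor and Sarkaria \cite{KS}.

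The main theorem of \cite{BG} is the bound $\cc_d^\pol\le O(d^5)(3/2)^{\lceil\sqrt{d-1}\rceil(d-1)}$. Von Thaden \cite{vT} lowered it to $O(d^{7.38})$. Recently Oertel and Wengiel \cite{OW} proved $\cc_d^\pol\le2d$. We show that \eqref{lower} is sharp up to a polylogarithmic summand.

\begin{theorem}\label{main}
There is an absolute constant $A$ such that for all $d\ge2$
$$
d-1\le\cc_d^\cone\le\cc_d^\pol\le d+A\log^6d.
$$
\end{theorem}

We derive it from a pointwise statement that is better suited to induction. The \emph{height} of $x\in\RR_+^n$ is $|x|=x_1+\dots+x_n$.

\begin{theorem}\label{point}
There are integers $E=E(d)=O(\log^6d)$ with the following property. Let $n\le d$ and let $\Lambda\supset\ZZ^n$ be a lattice in $\RR^n$. Then every $x\in\RR^n_+$ lies in a $\Lambda$-unimodular simplex in $\RR_+^n$ whose vertices have height at most $\max(n+E+1,\ |x|+1)$.
\end{theorem}

To deduce Theorem \ref{main}, let $c\ge d+E+1$ and triangulate $P$. A given point of $cP$ lies in $cQ$ for a lattice simplex $Q$. Map $cQ$ affinely onto $\{x\in\RR^d_+:|x|\le c\}$, sending the vertex with the largest barycentric coordinate to $0$. Then $\ZZ^d$ becomes a lattice $\Lambda\supset\ZZ^d$, and the point has height at most $c-c/(d+1)\le c-1$. Now Theorem \ref{point} applies.

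\begin{remark}
(a) It is asked in \cite[Remark 1.4(e)]{BG} whether $\cc_d^\pol=d-1$. We do not settle this question. Our constant $A$ is large, so $2d$ remains the better bound in moderate dimensions.

(b) The setting of Theorem \ref{point} and the idea of adding coordinates in increasing order are those of \cite{OW}. Lemma \ref{raise}(a) is a variant of Case 2 in the proof of \cite[Lemma 4.1]{OW}. Lifting bases along a ray already occurs in \cite[Lemma 5.1]{BG}. Beyond this we use only the classical theorems of Minkowski and Dirichlet and the staircase triangulation of a cube.

(c) When a coordinate is added, one may be forced to use basis vectors that are too long by a constant factor. Our remedy is to subtract other basis vectors from them, which only enlarges the cone spanned by the basis. The vectors to be subtracted must be prepared in advance. This is possible because the long vectors can be predicted.
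\end{remark}

\noindent\emph{Conventions.} We fix a large absolute integer $\kappa$. Since Theorem \ref{point} covers all $n\le d$, we may assume that $d$ is large in terms of $\kappa$. Put $\ell=\lceil\log_2d\rceil$ and
$$
K=100\ell,\quad B=\kappa\ell,\quad R=\kappa^2\ell,\quad H=\kappa^2\ell^4,\quad L=\kappa^6\ell^6,\quad E=4L.
$$
From now on, constants in $O(\ )$ do not depend on $\kappa$. Inequalities between vectors are coordinatewise. We write $\Lambda_J$ and $x_J$ for projections to the coordinates in $J$, and $\Lambda_j=\Lambda_{[1,j]}$. For $j\notin J$ the kernel of $\Lambda_{J\cup\{j\}}\to\Lambda_J$ is $\ZZ e_j/m$ with an integer $m\ge1$. For $J=[1,j-1]$ we call this integer $m_j$.

\section{Passage to partial bases}

\begin{lemma}\label{raise}
\textup{(a)} Let $x_J=\sum\gamma_ib_i$ be a convex combination of the vertices of a $\Lambda_J$-unimodular simplex in $\RR_+^J$, and let $J'=J\cup\{j\}$. Suppose that the $b_i$ have lifts to $\Lambda_{J'}$ with $j$th coordinates $\alpha_i\in[0,1)$ such that $\sum\gamma_i\alpha_i\le x_j$. Then $x_{J'}$ lies in a $\Lambda_{J'}$-unimodular simplex each of whose vertices is a nonnegative lift of some $b_i$, of height at most $\max(|b_i|,|x_{J'}|)+1$.

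\textup{(b)} Let $y\in[0,1]^n$, and let $V\subset[1,n]$ be such that all vectors of $\Lambda$ supported on $V$ are integral. Let $b_i\in\Lambda\cap\RR_+^n$ project to the vertices of a $\Lambda_{[1,n]\setminus V}$-unimodular simplex with heights at most $n-\#V+E+1$. Suppose that a convex combination of the $b_i$ is $\le y$, with equality outside $V$. Then $y$ lies in a $\Lambda$-unimodular simplex in $\RR_+^n$ with heights at most $n+E+1$.
\end{lemma}

\begin{proof}
(a) Repeatedly add $e_j/m$ to a lift of least height, as long as the weighted mean of the $j$th coordinates stays $\le x_j$. The least height is always $\le|x_{J'}|$, so the procedure stops, say at the lift $b$. The current lifts and $b+e_j/m$ span the required simplex.

(b) Apply (a) to the indices in $V$ in turn. For $j\in V$ the $j$th coordinate of any lift is determined modulo $1$, so the hypothesis of (a) persists.
\end{proof}

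\begin{lemma}\label{gaps}
Suppose that $0\le\gamma_i\le\eta+\gamma_1+\dots+\gamma_{i-1}$ for $i\in[1,r]$, and let $K_i\ge1$ be integers. Then consecutive elements of $\{\sum k_i\gamma_i:k_i\in\ZZ,\ 0\le k_i\le K_i\}$ differ by at most $\eta$.
\end{lemma}

\begin{proof}
The set for $r$ is a union of translates of the set for $r-1$ by consecutive multiples of $\gamma_r$. The latter set has diameter at least $\gamma_r-\eta$. Now use induction.
\end{proof}

Let $0<y_1\le\dots\le y_n<1$, and put $y_{n+1}=1$. A \emph{partial basis} for $y$ is a basis of some $\Lambda_j$, $j\ge1$, whose cone contains $y_{[1,j]}$ and which consists of unit vectors $e_l$, $l\in U$, and nonnegative vectors $b_1,\dots,b_r$, subject to the following conditions. Here $\gamma_i$ is the coefficient of $b_i$ in $y_{[1,j]}$, and $T=\sum\gamma_i$.
\begin{itemize}
\item[(i)] $\sum_{l\notin U}b_{il}\le j-\#U+E$ for all $i$;
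\item[(ii)] $T\le y_{j+1}$ and $T<1$;
\item[(iii)] $\gamma_i\le1-T+\gamma_1+\dots+\gamma_{i-1}$ for all $i$.
\end{itemize}
Condition (iii) is automatic if $T\le1/2$.

\begin{proposition}\label{core}
Either $y$ has a partial basis, or $y$ lies in a $\Lambda$-unimodular simplex in $\RR^n_+$ with heights at most $n+E+1$.
\end{proposition}

This will be proved in Sections \ref{adding}--\ref{constr}.

\begin{proof}[Proof of Theorem \ref{point}]
We use induction on $n$, the case $n=0$ being trivial. A coordinate $x_j>1$ can be dropped and then restored by Lemma \ref{raise}(a). It remains to cover $[0,1]^n$ by simplices with heights at most $n+E+1$. There are only finitely many such simplices, so it suffices to treat points $y$ as above. By Proposition \ref{core} we may assume that $y$ has a partial basis.

We lift the $b_i$ to $\Lambda$, one coordinate $l>j$ at a time. If $m_l=1$, we take $b_{il}\in[0,1)$. Call $l$ \emph{fine} if $m_l\ge2$. At the $k$th fine index we allow all values $b_{il}\ge0$ for which the first $k$ fine coordinates of $b_i$ have sum at most $k+1$. At least two values are allowed for each $i$, and the least ones give $\sum\gamma_ib_{il}\le T\le y_l$. By (iii) and Lemma \ref{gaps} we can achieve $y_l-\sum\gamma_ib_{il}\ge0$ in such a way that either this difference is at most $1-T$, or all $b_{il}$ are as large as allowed.

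Put $x'=(y-\sum\gamma_ib_i)/(1-T)\ge0$. In the first case $x'_l\le1$. In the second case the first $k$ fine coordinates of every $b_i$ have sum at least $k$, so those of $x'$ have sum at most $k$. Hence the fine coordinates of $x'$ have mean at most $1$.

Let $U'$ be the set of $l>j$ with $m_l=1$ and $x'_l>1$, and put $n'=n-j-\#U'$. Delete the coordinates in $[1,j]\cup U'$ from $x'$ and from $\Lambda'=\{x\in\Lambda:x_{[1,j]}=0\}$. The resulting point has height at most $n'$. By induction it lies in a unimodular simplex with heights at most $n'+E+1$. Lift the vertices to $\Lambda'$ with $U'$-coordinates in $[0,1)$. Together with the $b_i$ they satisfy the hypotheses of Lemma \ref{raise}(b) for $V=U\cup U'$.
\end{proof}

\section{Adding a coordinate}\label{adding}

Fix $y$ as in Proposition \ref{core}. A \emph{state} at $j$ is a basis of $\Lambda_j$ consisting of one \emph{heavy} vector $w\ge0$ with $w_1>0$, unit vectors $e_l$ for $l\in U$, and further vectors, called \emph{light}. The coefficients of $y_{[1,j]}$ in this basis are the \emph{weights}. The weight $\sigma$ of $w$ will always be positive, but other weights may be negative for a while. We put $z=\sigma w$. The largest absolute weight of a light vector is denoted by $t$, with $t=0$ if there is none.

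The set $U$ changes during the construction. With its \emph{final} value, define for $b\in\RR^j$
$$
\|b\|=\sum_{l\notin U}b_l,\qquad c_j=\#([1,j]\setminus U).
$$
We call $b$ \emph{good} if $b\ge0$ and $\|b\|\le c_j+E$.

To pass from $j-1$ to $j$, we extend the $e_l$ by $0$ and lift the light vectors to $\Lambda_j$. Unless stated otherwise, the new coordinate is taken in $[0,1)$, so that good vectors stay good. After subtracting these vectors with their weights from $y_{[1,j]}$, we are left with a point $z'=(\sigma w,z'_j)$ in the plane of the lattice
$$
\Pi=\{x\in\Lambda_j:x_{[1,j-1]}\in\ZZ w\}.
$$
A \emph{candidate} is a primitive vector $v=(qw,v_j)\in\Pi$ with $q\ge1$. Put $M=qm_j$. Then $\Pi$ has a basis
$$
v,\qquad g=\mu v+e_j/M\qquad(0\le\mu<1),
$$
where $\mu=0$ if $q=1$. In this basis
$$
z'=(\sigma/q-\mu\epsilon)v+\epsilon g,\qquad\epsilon=M(z'_j-\sigma v_j/q).
$$
We will choose a candidate as the new heavy vector and add $g$ to the basis.

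\begin{lemma}\label{mink}
\textup{(a)} If $\sigma X>2$, there is a candidate with $q/\sigma\le2X$, $|\epsilon|\le2/X$ and $|\epsilon|\le\sigma/(2q)$.

\textup{(b)} Distinct candidates satisfy $q|\epsilon'|+q'|\epsilon|\ge\sigma$.
\end{lemma}

\begin{proof}
The linear map $v\mapsto(q/\sigma,\epsilon)$ takes $\Pi$ to a lattice of covolume $1$. This gives (b). For (a), apply Minkowski's theorem to the rhombus $|q|/(\sigma X)+X|\epsilon|\le\sqrt2$. A primitive vector with $q=0$ has $|\epsilon|=\sigma$ and lies outside it.
\end{proof}

The next lemma turns one weight that is neither too small nor too large into a basis close to a prescribed point of a ray.

\begin{lemma}\label{slice}
Let $f_1,\dots,f_r$ be a basis of a lattice, let $x=\sum\gamma_if_i$, and let $\gamma=\max_{i\le k}|\gamma_i|>0$ for some $k\le r$. Suppose that $4\gamma\le\tau\le2^k\gamma$. Then $x$ is a nonnegative combination of a basis $b_1,\dots,b_r$ with coefficient sum $\tau'\in[\tau-\gamma,\tau]$, and
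$$
b_i-x/\tau'\in[-10,10]f_1+\dots+[-10,10]f_r.
$$
Moreover, $\tau'$ is an integral combination of $\gamma_1,\dots,\gamma_k$ with coefficients of absolute value at most $\tau/\gamma$.
\end{lemma}

\begin{proof}
We may assume that $\gamma_1,\dots,\gamma_k\ge0$ and $\gamma_k=\gamma$. Choose $a$ with $\tau/4<2^a\gamma\le\tau/2$, so that $1\le a<k$. Define an integral linear form $\phi$ by $\phi(f_i)=2^{i-1}$ for $i\le a$, $\phi(f_k)=c$, and $\phi(f_i)=0$ otherwise. Here $c$ is the largest integer for which $\tau':=\phi(x)\le\tau$.

Since $0\le c\le\tau/\gamma<2^{a+2}$, we can write $c=\sum_{i\le a}c'_i2^{i-1}$ with integers $0\le c'_i\le7$. A basis of $\ker\phi$ consists of the $f_i-2f_{i-1}$ for $2\le i\le a$, the vector $f_k-\sum c'_if_i$, and the $f_i$ with $i>a$, $i\ne k$. The point $x/\tau'$ lies in a lattice translate, within $\{\phi=1\}$, of the parallelotope spanned by this basis. Take the vertices of a simplex of its staircase triangulation that contains $x/\tau'$.
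\end{proof}

\section{Splitting long vectors}\label{quiet}

The construction alternates between two kinds of phases. This section describes the \emph{quiet phases}, in which all light weights are very small. The assertions below are proved together, by induction on the index $j$.

A quiet phase begins at an index $j_0\le n$. It starts from a state at $j_0-1$ with nonnegative weights and good light vectors, such that
\begin{equation}\label{start}
t\le d^{-43}y_{j_0},\qquad\|y_{[1,j_0-1]}\|\le3Ky_{j_0},\qquad\sigma>y_{j_0}/4.
\end{equation}
With the initial value of $z$, define the linear form $\lambda(x)=x_1/z_1$. At any later time put $p=w/\lambda(w)$ and $s=\lambda(z)$, so that $z=sp$. A coordinate of $p$ does not change once it is defined, and $p_l\le y_l$ for $l<j_0$.

\subsection*{Regular indices}
An index $j$ passed with the candidate $v$ is called
\begin{itemize}
\item \emph{idle} if $M=1$;
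\item \emph{exceptional} if $q\ge2$ and $\lambda(v)y_j>d^{-10}$;
\item \emph{ordinary} otherwise.
\end{itemize}
Let $i_1<i_2<\cdots$ be the ordinary indices of the phase. Put
$$
\bar y(r)=\frac{y_{i_1}+\dots+y_{i_r}}{r+L}\quad(r>0),\qquad\bar y(r)=0\quad(r\le0).
$$
This function is nondecreasing. If exactly $r$ ordinary indices are smaller than $j$, write $\bar y_j=\bar y(r)$ and $\delta_j=y_j-\bar y_j$. Then $\delta_j\ge y_j/d$. Let $\theta_j$ be the least power of $2$ with
$$
\theta_j\ge4B/\delta_l\quad\text{for all }l\in[j_0,j]\text{ with }y_l\ge y_j/R.
$$
Thus $4B\le\theta_jy_j\le8BRd\le d^2/20$.

On reaching the index $j$ we first apply rule (R3) below. If then $\sigma\le\delta_j/4$, the phase \emph{stops}. Otherwise call a candidate \emph{accurate} if
\begin{equation}\label{acc}
\lambda(v)y_j\le d^{12}\qquad\text{and}\qquad M\bigl(|y_j-\sigma v_j/q|+t\bigr)\le d^{-50}y_j.
\end{equation}
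If some accurate candidate has $\lambda(v)\le5\theta_j$, then $j$ is \emph{regular}, and we pass it with this candidate. If not, $j$ is \emph{irregular} and the phase ends.

There are $O(\ell)$ exceptional indices. Indeed, after the first one, say $l$, the number $\lambda(w)y_l$ stays between $d^{-10}$ and $d^2$, and it at least doubles at each further one.

The \emph{window} at $j$ consists of the indices $l\in[j_0,j]$ with $y_l\ge y_j/R$ that are either not ordinary or among the last $4K$ ordinary indices. The \emph{deviation} of $b\in\RR^j$ is $b-\lambda(b)p$. We call $b$ \emph{narrow} if its deviation is supported in the window and has entries in $[-B,B]$.

\subsection*{Families}
An interval $[2^k,2^{k+1})$ is \emph{alive} at $j$ if $1/2\le2^ky_j\le d^2$. When it first becomes alive, we choose $O(\ell)$ numbers in it, called \emph{targets}. The choice is explained after Lemma \ref{small}. Each target $\theta$ gets $16B$ \emph{families}, two for each residue class $\varrho$ modulo $8B$.

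A family is a list of light vectors $h_1,h_2,\dots$, its \emph{pieces}, with positive integral multiplicities $\nu_1,\nu_2,\dots$. It is empty at first, and different families have different pieces. We write
$$
N=\sum\nu_k,\qquad G=\sum\nu_kh_k.
$$
The aim is to keep $G$ just below $\theta p$. At the index $j$ we also regard every $\theta<1/y_j$ as a target with empty families.

At each ordinary index $j=i_r$ with $r\equiv1\pmod3$, the living family that has waited longest for its turn \emph{orders} a piece of multiplicity
\begin{equation}\label{order}
\nu=\min\bigl(N+1,\ \lfloor\theta\bar y_j\rfloor-N\bigr).
\end{equation}
If $\nu=0$, it receives nothing. Otherwise the piece is delivered after $i_{r+1}$ has been passed, unless the order lapses; see (R2). In particular $\nu_k\le1+\nu_1+\dots+\nu_{k-1}$.

At an ordinary index $j=i_r$ the pieces of living families are lifted as follows. If $(h,\alpha)$ is a lift of $h$, then for all $k\in\ZZ$ the vector
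$$
(h,\alpha+k/M)+\{k\mu\}v
$$
differs from it by an element of $\Pi$, where $\{\ \}$ is the fractional part. We may use it in place of that lift. Call the first summand \emph{nominal} and the second a \emph{drift term}. Similarly, a piece created as $g$ has nominal part $e_j/M$ and drift term $\mu v$. Thus each piece is the sum of a nominal vector and at most $d$ drift terms. Since $j$ is ordinary, a drift term arising at $j$ lies between $0$ and $d^{-10}p/y_j$. Let $G^\circ$ be the nominal part of $G$.

For each piece we allow all nominal values $\ge0$ for which its nominal coordinates at $i_1,\dots,i_r$ have sum at most $r+3L$. As $M\ge2$, at least two values are allowed. By Lemma \ref{gaps} the possible values of $G_j^\circ$ have gaps of at most $1/2$. Put
$$
a_j=(1-d^{-5})\theta y_j.
$$
The \emph{margin} at $j$ is $B$ if $\lfloor r/4K\rfloor\equiv\varrho$ or $\varrho+1\pmod{8B}$, and $0$ otherwise. It is increased by $\nu$ if the family ordered a piece of multiplicity $\nu$ at $i_r$ or $i_{r-1}$. We take the largest possible value of $G_j^\circ$ that is at most $a_j$ minus the margin. If there is none, we take the least possible value.

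A piece has nominal coordinates in $[0,1)$ at all other indices. So every piece $h$ is nonnegative and satisfies $\|h\|\le c_j+3L+1$.

\subsection*{The new vectors}
To \emph{settle} a light vector in a state at $j$, we do three things. We choose its sign so that its weight is nonnegative. We add $(\lceil\theta_j/\lambda(w)\rceil+1)w$. Then we subtract the vector $G$ of a family for which the result is good; Lemma \ref{split} will provide one. This keeps the absolute weight of the vector, increases the weights of the pieces, and decreases $\sigma$.

To \emph{repair} a state, let $I$ be the set of $l\in U$ for which $e_l$ has negative weight. If $I\ne\emptyset$, replace the $e_l$ of most negative weight by the light vector $-\sum_{l\in I}e_l$, remove its index from $U$, and settle the new vector. Afterwards all $e_l$, $l\in U$, have nonnegative weights.

The rules are as follows.
\begin{itemize}
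\item[(R1)] At an idle index $g=e_j$, and $j$ joins $U$. At an exceptional index $g$ is settled at once.
\item[(R2)] Let $j=i_r$. If $r\equiv0\pmod3$, then $g$ is kept as a \emph{spare}; when there are more than $K$ spares, the oldest is settled. If $r\equiv1$, then $g$ \emph{waits}. If $r\equiv2$ and no vector is waiting, the order lapses and $g$ is settled. If $r\equiv2$ and a vector is waiting, let $h$ be whichever of it and $g$ has the smaller absolute weight. Let $h'$ be the other one, with the sign that makes its weight nonnegative. Replace $h'$ by $h'-h$ and settle this vector. Now $h$ has nonnegative weight, and it is the piece delivered.
\item[(R3)] On reaching $j$, and still in the state at $j-1$, settle every spare or waiting vector created at an index $l$ with $y_l<y_j/R$. Repair if some $l\in I$ has $y_l<y_j/R$.
\end{itemize}

Between successive repairs under (R3), $y_j$ grows by a factor of at least $R$. There will be at most one more repair, at the end of the phase. Each repair removes an index that joined $U$ after the preceding repair. Hence a window contains only $O(\ell)$ indices outside $U$, and by \eqref{start}
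\begin{equation}\label{few}
\sum\{y_l:\ l\le j,\ l\notin U,\ l\ne i_1,i_2,\dots\}=O(\ell)\,y_j.
\end{equation}

\begin{lemma}\label{small}
During the phase $t$ does not decrease, and $t\le d^{-43}y_j$ at the index $j$. Between the tests \eqref{acc} at indices $i\le j$, the number $s$ changes by at most $d^4t/y_i$, where $t$ is the later value. Moreover, $|s-1|\le d^{-39}$, and $|p_l/y_l-1|\le d^{-38}$ for $l\ge j_0$.
\end{lemma}

\begin{proof}
No rule decreases $t$. All new nominal coordinates are at most $2d$, so \eqref{acc} gives $|\epsilon|\le2d^{-48}y_j$ for each new vector $g$. Apart from the pair operation in (R2), which at most doubles a weight, light weights grow only for pieces. There are at most $2d$ settlements, and multiplicities are at most $2d^2$. So the weights of pieces stay below $d^{-44}y_j$.

At one index $j$, the drift terms, the term $\mu\epsilon v$ and the $O(K)$ settlements change $s$ by at most $d^3t/y_j$. Summing gives the assertions on $s$. The one on $p$ then follows from \eqref{acc}.
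\end{proof}

\subsection*{The targets}
Let an interval first be alive at $i$, and let $s_i$ be the value of $s$ at the test \eqref{acc} there. While the interval lives, $y_j\le2d^2y_i$. By Lemma \ref{small} an accurate candidate at such an index $j$ satisfies
\begin{equation}\label{fore}
\lambda(v)y_j\le d^{12},\qquad M\,|y_j-s_iv_j/\lambda(v)|\le d^{-43}y_j.
\end{equation}
Lemma \ref{mink}(b), applied to the point $(s_ip,y_j)$, shows that at most one candidate satisfies \eqref{fore}. But \eqref{fore} does not involve the light vectors. So already at $i$ we can compute a \emph{forecast}, namely the sequence of heavy vectors defined by \eqref{fore}.

We end the forecast when $y_j>2d^2y_i$, when there is no candidate, or with the first candidate for which $\lambda(v)>5\theta_j$. However the pieces are lifted, the accurate candidates that occur during the life of the interval are those of the forecast.

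The \emph{centers} are the powers of $2$ and, if the forecast ends with $\lambda(v)>5\theta_j$, the numbers $\lambda(v)/c$ with $c\in\ZZ$ and $|c-\lambda(v)/\theta_j|\le2$. The targets are those of the following numbers that lie in the interval:
\begin{itemize}
\item[(T1)] the centers;
\item[(T2)] each present or forecast value $\omega\ge d^{-13}/y_i$ of $\lambda(w)$, and its multiples within $40\omega$ of a center;
\item[(T3)] the numbers $(\lceil\theta_j/\lambda(v)\rceil+1\pm\mu)\lambda(v)$ for the forecast exceptional indices $j$;
\item[(T4)] $O(1)$ further numbers, specified in Step 4 of Section \ref{constr}.
\end{itemize}
Distinct values of $\omega$ differ by a factor of at least $2$. So there are $O(\ell)$ targets in the interval, as promised.

We say that $b$ \emph{matches} $\theta$ if $|\lambda(b)/\theta-1|\le d^{-8}$. Let $\zeta\in[\theta_j/2,2\theta_j]$ be a center, let $\omega=\lambda(w)$, and suppose that $\frac34\theta_j\le\lambda(b)\le17\theta_j$. Then $b$ matches a target whenever
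\begin{equation}\label{match}
\operatorname{dist}(\lambda(b),\ZZ\omega)\le d^{-9}\zeta,\qquad|\lambda(b)-\zeta|\le35\omega+d^{-9}\zeta.
\end{equation}
Indeed, use (T1) if $\omega\le d^{-9}\zeta$, and (T2) otherwise.

\begin{lemma}\label{split}
Let $b\in\Lambda_j$ be narrow and match a target $\theta\le20\theta_j$. Suppose that $b$ has deviation $0$ or that $\theta\ge\theta_j/2$. Then at least two families of $\theta$ satisfy
$$
b-G\ge0,\qquad\|b-G\|\le c_j+3L,\qquad N\le\theta\bar y_j.
$$
\end{lemma}

\begin{proof}
Take the two families of a class $\varrho$ that has margin at least $B$ at the last $4K$ ordinary indices. The bound on $N$ follows from \eqref{order}.

\emph{Positivity.} Pieces exist only from indices $l$ with $\theta y_l\ge1$ on. Therefore $0\le G-G^\circ\le2d^{-7}\theta p$. So the vector $\lambda(b)p-(G-G^\circ)$ is nonnegative, and its $l$th coordinate is at least $a_l$ for $l\ge j_0$. For $l<j_0$ we have $G^\circ_l=0$.

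If $l\ge j_0$ is not ordinary, or if the least possible value was taken at $l$, then
$$
G_l^\circ\le\theta\bar y_l\le a_l-\theta\delta_l/2.
$$
Here $\theta\delta_l/2\ge B$ when $l$ is in the window and $\theta\ge\theta_j/2$. At the remaining indices the margin gives $G_l^\circ\le a_l$, and $G_l^\circ\le a_l-B$ in the window. Both estimates allow for a piece that was on order at $l$. Thus $b-G\ge0$.

\emph{Growth of $N$.} We claim that for $i_r\le j$ the pieces delivered before $i_r$ have total multiplicity at least
\begin{equation}\label{lag}
\lfloor\theta\,\bar y(r-H)\rfloor.
\end{equation}
If this number is positive, the family lives from $i_{r-H}$ to $j$. Only $O(B\ell^2)$ families live at any time, so this one has at least $10\ell$ turns between $i_{r-H}$ and $i_r$. At most $3\ell$ of its orders lapse, since $y$ grows by a factor $R$ at each lapse. Every other turn doubles $N+1$ or reaches \eqref{lag}. As $N\le d^2$, the claim follows.

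\emph{Size.} Put $a=\theta y_j$, and let $r$ be the number of ordinary indices up to $j$. By \eqref{few}, the other indices and the deviation of $b$ contribute $O(\ell a+\ell B)$ to $\|b-G\|$. Replacing $\lambda(b)p_l$ by $a_l$ at the ordinary indices costs at most $1$ in total.

Let $i_{r_0}$ be the last ordinary index at which all pieces then present took their largest allowed value; this includes the case of no pieces. Let $N_0$ be their total multiplicity. If there is no such index, put $r_0=N_0=0$. By \eqref{lag},
\begin{align*}
\sum_{k\le r_0}(a_{i_k}-G^\circ_{i_k})&\le(N_0+1)(r_0+L)+Ha-N_0(r_0+3L-1)\\
&\le r_0+L+Ha-N_0L.
\end{align*}
At each later ordinary index, $a_l-G_l^\circ$ is at most $1/2$ plus the margin. The terms $B$ in the margins add up to at most $(r-r_0)/4+O(KB)$. The terms $\nu$ add up to $O(\ell a)$, lapsed orders included. Altogether
$$
\|b-G\|\le r+2L+2Ha-N_0L-(r-r_0)/4.
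$$

If $\bar y(r_0-H)\ge y_j/(2R)$, then $a\le2R(N_0+1)$ by \eqref{lag}. Hence $2Ha\le(N_0+1)L$.

Otherwise $\bar y(r_0-H)\le y_l/2$ for every $l$ occurring in the definition of $\theta_j$. With $r_1=\max(0,r_0-H)$ this gives
$$
\delta_l\ge\frac{y_l}2\cdot\frac{r_1+L}{r+L}\ge\frac{y_j}{2R}\cdot\frac L{2L+r-r_0}.
$$
Since $\theta\le20\theta_j$ and $HBR=L/\kappa$, we obtain
$$
2Ha\le\frac{640}\kappa(2L+r-r_0)\le L+\frac{r-r_0}4.
$$
In both cases $\|b-G\|\le r+3L\le c_j+3L$.
\end{proof}

All settlements are therefore possible. By (R2) and (R3), a vector $h$ to be settled is narrow. At an exceptional index the lengthened vector matches a target (T3). In the other cases $|\lambda(h)|\le2Rd^{-10}/y_j$, and \eqref{match} holds for the lengthened vector with $\zeta=\theta_j$.

\section{The construction of partial bases}\label{constr}

\begin{proof}[Proof of Proposition \ref{core}]
We start from the state at $1$ that consists of the positive generator of $\Lambda_1$.
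\medskip

\noindent\emph{Outline.} Step 1 describes the \emph{sparse phases}. In them only few passed coordinates are comparable to the current one, and no splitting is needed. We begin with a sparse phase. It ends with a partial basis, passes the index $n$, or leads to a quiet phase. Step 2 treats a quiet phase that stops. Step 3 shows that an irregular index yields a partial basis or a new sparse phase. Step 4 treats the case in which all $n$ indices have been passed.
\medskip

\noindent\textbf{Step 1.} A sparse phase begins at an index $j_1$, initially $j_1=2$. At that time all weights are nonnegative, all light vectors are good, $t\le d^{-43}y_{j_1}$, and
\begin{equation}\label{thin}
\|y_{[1,j_1-1]}\|\le\bigl(c_{j_1-1}/R+O(\ell)\bigr)y_{j_1}.
\end{equation}
On reaching $j$ we take the first of the following cases that applies:
\begin{itemize}
\item[(a)] $\sigma\le y_j/4$;
\item[(b)] $j\ge j_1+K$ and $y_{j-K}\ge y_j/2$;
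\item[(c)] neither of these.
\end{itemize}
A phase entered from Step 3 goes directly to (c) at $j_1$. Only (c) continues the phase, so $y_{j_1}+\dots+y_j\le2Ky_j$ for every index passed. With \eqref{thin} it follows that
\begin{equation}\label{cheap}
0\le b\le O(B)\,y_{[1,j]}/y_j\quad\Longrightarrow\quad\|b\|\le c_{j_1-1}/4+L.
\end{equation}

\emph{Case} (c). We only use $\sigma>y_j/9$. Choose a candidate by Lemma \ref{mink}(a) with $X=B/y_j$. Then $|\epsilon|\le2y_j/B$. Consequently the total light weight in the phase is $O(y_j/\kappa)$, and $z'_j\ge y_j/2$.

If $\epsilon\ge0$, the new light vector is $g$. If $\epsilon<0$, it is $-g$ plus the least multiple of $v$ that makes it nonnegative. This vector has the form $\mu'v-e_j/M$ with $\mu'\le1+1/v_j$, and here $(\sigma/q)v_j\ge y_j/2$. In both cases the weight of $v$ falls short of $\sigma/q$ by at most
\begin{equation}\label{loss}
|\epsilon|+\frac4B\cdot\frac\sigma q\le\frac34\cdot\frac\sigma q.
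\end{equation}
So in the new state all weights are nonnegative, $z_j\ge y_j/8$, and $w\le8Bz/y_j$. The new light vector is at most $w+8z/y_j$. Since $z\le y_{[1,j]}$, it and $w$ are good by \eqref{cheap}.

\emph{Case} (a). The state at $j-1$ is a partial basis with $T\le y_j/2$.

\emph{Case} (b). Let $\gamma^*$ be the largest weight of a light vector created in this phase.

Suppose first that $\gamma^*\le d^{-71}y_j$. If the phase was entered from Step 3, its first light vector has weight at least $d^{-70}y_{j_1}$, as we show there. Then $y_j\ge dy_{j_1}$. So in any case the coordinates before $j_1$ have sum at most $y_j$. Thus \eqref{start} holds, and we begin a quiet phase at $j_0=j$.

Now let $\gamma^*>d^{-71}y_j$. Case (a) did not occur after any of the last $K$ indices. So by the left side of \eqref{loss}, each of them shrank the earlier coordinates of $z$ by a factor $1-O(1/B)$ only. Hence $w$ and the last $K$ light vectors $f_1,\dots,f_K$ lie between $0$ and $C_0z/y_j$, with $C_0=O(1)$.

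We may assume that some $f_k$ has absolute weight at least $\gamma^*/2$. If not, add $f_1$ to the vector of weight $\gamma^*$. That vector stays good by \eqref{cheap}, and the weight of $f_1$ drops by $\gamma^*$.

Let $x$ be the weighted sum of $f_1,\dots,f_K,w$. Then $z/2\le x\le2z$. Apply Lemma \ref{slice} with $k=K$ and $\tau=y_j/(40C_0(K+1))$. The new basis vectors differ from $x/\tau'$ by at most $z/(4\tau)$ in each coordinate. So they are nonnegative, and good by \eqref{cheap}. With the remaining vectors they form a partial basis with $T\le y_j/2$.
\medskip

\noindent\textbf{Step 2.} Suppose that a quiet phase stops at $j$. Then $j>j_0$ by \eqref{start}. In the state at $j-1$ we repair, and settle all spare and waiting vectors. Lemma \ref{split} applies to $w$ by (T2). We are then in the situation of the following claim, with $b=w$.
\medskip

\noindent\emph{Claim.} Let a basis of $\Lambda_{j-1}$ or $\Lambda_j$ have nonnegative weights. Suppose that it consists of the $e_l$ for $l\in U$, good light vectors of weight at most $d^{-43}y_j$, and vectors $b$ to which Lemma \ref{split} applies. Suppose that the weights $\gamma_b$ of the latter satisfy
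$$
\sum\gamma_b\le\delta_j/4,\qquad\sum\gamma_b\lambda(b)\le1+d^{-8}.
$$
Then replacing each $b$ by $b-G$ gives a partial basis.
\medskip

Indeed, (i) holds by the lemma. Each replacement adds $\gamma_bN\le\gamma_b\theta\bar y_j$ to the total weight. Therefore
$$
T\le\delta_j/4+(1+d^{-7})\bar y_j+d^{-42}y_j\le y_j-\delta_j/2.
$$
This gives (ii), and $1-T\ge\delta_j/2$. If a family is used with total weight $\Gamma\le\delta_j/4$, its $k$th piece gains the weight $\nu_k\Gamma\le\Gamma+(\nu_1+\dots+\nu_{k-1})\Gamma$. All other weights are at most $\delta_j/4$. So (iii) holds if the pieces are listed in order of delivery.
\medskip

\noindent\textbf{Step 3.} Let $j$ be irregular. Put $\omega=\lambda(w)$. The phase did not stop, so $\omega\le5/\delta_j\le2\theta_j/B$.

\emph{Preparation.} We repair, and settle the waiting vector if there is one. If there are fewer than $K$ spares, we settle them too.

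If there are $K$ spares, let $w_0$ be the least positive multiple of $w$ with $\lambda(w_0)y_j\ge d^{-10}$. For each $k\ge0$ with $2^k\lambda(w_0)y_j\le d^{12}$, replace one spare $f_k$ by $F_k=f_k+2^kw_0$. At least $77\ell$ spares remain. Lift $F_k$ with $j$th coordinate within $1$ of $\lambda(F_k)y_j$.

In either case lift all other light vectors with $j$th coordinate in $[0,1)$. Finally, if $t>0$, add $e_j$ to one light vector $b^*$ of absolute weight $t$.

With the present value of $t$, still at most $d^{-43}y_j$, these operations have changed $s$ by at most $d^{13}t/y_j$. Also $|z'_j-y_j|\le d^{13}t$. By Lemma \ref{mink}(a) with $X=d^{12}/(4y_j)$ there is a candidate $v$ with $\lambda(v)y_j\le d^{12}$ and $|\epsilon|\le8d^{-12}y_j$. We can arrange that one of the following holds:
\begin{itemize}
\item[($\alpha$)] $d^{-70}y_j\le|\epsilon|\le9d^{-12}y_j$;
\item[($\beta$)] $|\epsilon|\le d^{-50}y_j$, the candidate $v$ is accurate, and $\lambda(v)>5\theta_j$.
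\end{itemize}

Indeed, suppose that $|\epsilon|+d^{15}Mt\le d^{-50}y_j$. Then $v$ was accurate at the test \eqref{acc}. Since $j$ is irregular, ($\beta$) holds.

Otherwise either ($\alpha$) holds, or $|\epsilon|<d^{-70}y_j$ and $Mt\ge d^{-66}y_j$. In the latter case put $k_0=\lceil2d^{-70}y_j/t\rceil$. If $M\le d^{23}k_0$, let $k=M$; then $k\mu\in\ZZ$. If not, Dirichlet's theorem gives $k=\pm k_0k'$ with $1\le k'\le d^{23}$ and $\{k\mu\}\le d^{-23}$. In both cases
$$
|k|\le M,\qquad2d^{-70}y_j\le|k|t\le d^{-19}y_j.
$$
Add $ke_j/M+\{k\mu\}v\in\Pi$ to $b^*$. This changes $\epsilon$ by $\pm kt$ and so gives ($\alpha$). It changes $s$ by less than $d^{-50}$.

If $b^*$ was nonnegative, it remains so, because $e_j$ had been added. In total $\|b^*\|$ has grown by at most $3$.

\emph{Suppose that there were $K$ spares.} Put $p=z'/\lambda(z')$ and treat $j$ as a non-ordinary index outside $U$. Then $|p_j/y_j-1|\le d^{-29}$, and Lemma \ref{split} holds at $j$, with the same proof, for families not containing $b^*$.

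Consider the lattice generated by $v$, $g$, the $F_k$ and the remaining spares. Let $x$ be their weighted sum, so that $\lambda(x)=1+O(d^{-29})$. Using binary expansions, subtract sums of distinct $F_k$ from $v$ and from $g$ so that the results $v',g'$ satisfy
$$
|\lambda(v')|,\ |\lambda(g')|\le\lambda(w_0)+O(\ell Rd^{-10}/y_j).
$$
Then $v'$, $g'$, $F_0$, the $F_k-2F_{k-1}$ and the remaining spares form another basis. In it $v'$, $g'$ and these spares keep their weights. The deviations of its members are supported in the window, and their maximum norms add up to $O(\ell)$. Their values $|\lambda|$ add up to at most $3\omega+O(\ell Rd^{-10}/y_j)$.

Apply Lemma \ref{slice} to this basis with $\tau=1/\theta_j$. As its first $k$ vectors take the remaining spares, together with $g'$ in case ($\alpha$) and with $v'$ in case ($\beta$).

In case ($\alpha$) we have $\gamma\le d^{-10}\tau$, and we put $\zeta=\theta_j$. In case ($\beta$) we have $\gamma=(1+O(d^{-29}))/\lambda(v)$ and $\tau'=c\gamma+O(d^{13}t)$, for an integer $c$ with $|c-\lambda(v)/\theta_j|\le2$. Here we put $\zeta=\lambda(v)/c$. In both cases $\zeta$ is a center, and $\lambda(x)/\tau'=\zeta(1+O(d^{-10}))$.

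Each new basis vector $b$ has deviation $O(\ell)$, so it is narrow. It satisfies $|\lambda(b)-\zeta|\le30\omega+d^{-9}\zeta$. Modulo $\Pi$ it is a combination of the original spares with coefficients $O(1)$, and $\lambda(\Pi)=\ZZ\omega$. So \eqref{match} holds, and Lemma \ref{split} applies to $b$. Of the two families we use one that does not contain $b^*$. Since $\tau'\le\delta_j/4$, the Claim yields a partial basis.

\emph{Suppose that there were fewer than $K$ spares.} Then only $O(\ell)$ ordinary indices have $y_l\ge y_j/R$. Together with \eqref{few} this gives \eqref{thin} for $j_1=j$. It also gives $\bar y_j\le y_j/2$, so $\sigma>y_j/9$. All weights are nonnegative. We begin a sparse phase at $j$ with case (c), keeping the lifts just chosen.

Let $\hat v$ be the candidate chosen there, with the value $\hat\epsilon$. If $\hat v\ne v$, Lemma \ref{mink}(b) gives $|\hat\epsilon|\ge d^{-13}y_j$. If $\hat v=v$ and ($\alpha$) holds, then $|\hat\epsilon|\ge d^{-70}y_j$. If $\hat v=v$ and ($\beta$) holds, the new heavy weight is at most $y_j/4$, so case (a) or Step 4 comes next. This proves the assertion used in case (b).

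It remains to check that repeated changes of $b^*$ do no harm. From one irregular index to the next, $y_j$ grows by a factor of at least $d$. Each of them leaves a light vector of weight at least $d^{-70}y_j$, whereas $b^*$ has weight at most $d^{-43}y_j$. Light weights from earlier phases do not change. So a given vector serves as $b^*$ at most $30$ times. All light vectors were produced with $\|b\|\le c_j+3L+1$, so they stay good.
\medskip

\noindent\textbf{Step 4.} Suppose that the index $n$ has been passed. In a quiet phase we repair, and settle all spare and waiting vectors. Now all weights are nonnegative. Let $t_0\le1/2$ be the total weight of the light vectors.

It suffices to find a basis $(q,h),(q',h')$ of $\ZZ^2$ with two properties. Its cone contains $(\sigma,1-t_0)$. And $qw$ minus a sum of $h-1$ light vectors, repetitions allowed, is good, and likewise for $(q',h')$.

To see this, note that $\Lambda\oplus\ZZ$ has a basis consisting of $(qw,h)$, $(q'w,h')$, the $(b,1)$ with $b$ light, and the $(e_l,0)$ with $l\in U$. Its cone contains $(y,1)$. The subtractions preserve both facts and make the last coordinates of the first two vectors equal to $1$. Then Lemma \ref{raise}(b) applies with $V=U$.

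In a sparse phase, or in a quiet phase with $\lambda(w)y_n\le d^{-10}$, take $(q,1)$ and $(q+1,1)$ with $q=\lfloor\sigma/(1-t_0)\rfloor$. We have $(q+1)w\le y/(1-t_0)+w$. This vector is good by \eqref{cheap} in the first case. In the second case it is good because $t_0\le d^{-42}$ and all coordinates of $w$ are at most $2d^{-10}$.

There remains a quiet phase with $\omega=\lambda(w)>d^{-10}/y_n$. Let $r$ be the number of its ordinary indices, and put
$$
\beta=\bar y(r-H),\qquad\psi(q,h)=h-q\omega\beta.
$$
We use a continued fraction of Hirzebruch--Jung type. Let $(q_0,h_0)=(0,1)$ and write $\psi_k=\psi(q_k,h_k)$. Define $(q_{k+1},h_{k+1})\in\ZZ^2$ by
$$
q_{k+1}\psi_k-q_k\psi_{k+1}=1,\qquad0<\psi_{k+1}\le\psi_k.
$$
Consecutive pairs are bases of $\ZZ^2$, and $h_k-1=\lfloor q_k\omega\beta\rfloor$. The ratios $q_k/\psi_k$ increase by at least $1$ each time.

Put $\xi=\sigma/\psi(\sigma,1-t_0)$, and choose $k$ with $q_k/\psi_k\le\xi\le q_{k+1}/\psi_{k+1}$. The cone of this pair contains $(\sigma,1-t_0)$. We have $q_k\le\xi$. Also $q_{k+1}\le q_k+1/\psi_k\le2\xi$ if $k\ge1$, while $q_1=1$.

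Since $1-\beta\ge\max(\delta_n,1/d)$, Lemma \ref{small} gives
$$
\xi=\frac{1+O(d^{-38})}{\omega(1-\beta)}.
$$
This has two consequences. First, $q_k\omega$ and $q_{k+1}\omega$ are at most $5\theta_n$. Second, $\xi$ lies within $1$ of $1/(\omega(1-\beta))$, a number known to every forecast that reaches $n$. So such a forecast determines $k$ up to $O(1)$ possibilities.

The corresponding numbers $q_k\omega$ and $q_{k+1}\omega$ are the targets (T4). They get families of their own, for which $\bar y_j$ in \eqref{order} is replaced by $\min(\bar y_j,\beta)$. This affects neither \eqref{lag} nor the rest of the proof of Lemma \ref{split}. By \eqref{lag}, such a family ends with exactly $N=\lfloor\theta\beta\rfloor$. Hence $q_kw-G$ is good, and $G$ is a sum of exactly $h_k-1$ light vectors. The same holds for $k+1$. This completes the proof.
\end{proof}

\end{document}
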